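\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\LL}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\newcommand{\cc}{\mathsf d}
\newcommand{\ns}{\nabla_\sigma}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\title{\bf The Krylov--R\"ockner Theorem on Heisenberg Groups and Its Failure in Step Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every Heisenberg group, and on every Carnot group of step two containing a lattice, we construct a square root of the horizontal diffusion matrix for which SDEs with horizontal drift in $L^q_p$, $2/q+Q/p<1$, are strongly well-posed. The square root does not depend on the drift, and no regularity of the drift is assumed. In step three the corresponding statement is false: there is a bounded H\"older continuous horizontal drift whose diffusion is not a strong solution for any square root, with any number of driving Brownian motions.
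\end{abstract}

\noindent{\bf AMS subject classification:} 60H10, 60J60, 35R03.\\
{\bf Keywords:} Degenerate SDE, singular drift, strong solution, Heisenberg group, Carnot group.

\section{Introduction}

The theorems of Zvonkin \cite{Zv} and Veretennikov \cite{Ve}, and their extension by Krylov and R\"ockner \cite{KR}, show that a non-degenerate noise makes regularity of the drift unnecessary. The equation $\dd X_t=b_t(X_t)\dd t+\dd B_t$ on $\R^d$ has a unique strong solution as soon as $b\in L^q_p:=L^q([0,1];L^p)$ with $p\ge2$ and $2/q+d/p<1$.

For degenerate noises, the available theorems still ask for a fraction of a derivative. For stochastic Hamiltonian systems the exponent is $2/3$ in the position variable \cite{CR,WZ,Zh}. Chen and Hao \cite{CH} recently lowered it to $1/2$ for drifts which are regular enough in the velocity. The other basic model is the horizontal Brownian motion on a Carnot group $G$, with a drift in the directions of the noise:
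\begin{equation}\label{E1}
\dd X_t=(Z+\sigma b_t)(X_t)\dd t+\sigma(X_t)\dd B_t,\qquad t\in[0,1].
\end{equation}
Here the columns $U_1,\dots,U_m$ of $\sigma$ are the left-invariant horizontal vector fields, and $Z=\frac12\sum_i\nabla_{U_i}U_i$. Let $Q$ be the homogeneous dimension. Huang and Wang \cite{HW} proved that on generalized Heisenberg groups \eqref{E1} has a weak solution if
\begin{equation}\label{LPS}
|b|\in L^q_p,\qquad \frac2q+\frac Qp<1.
\end{equation}
They obtained strong well-posedness when, in addition, $b$ has half a derivative in the central variables. Nam \cite{Na} treated groups of step $s$, assuming $s-1$ horizontal derivatives in $L^q_p$. To our knowledge it has remained open, even for bounded $b$ on the three-dimensional Heisenberg group, whether the diffusion can be constructed as a strong solution without such derivatives.

A diffusion determines only the matrix $\sigma\sigma^*$, so the square root used in its It\^o equation is at our disposal. We show that the answer depends on this choice and on the step of the group.
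\begin{itemize}
\item In step two, \eqref{LPS} is sufficient. If $G$ contains a lattice, a single square root gives strong existence and pathwise uniqueness for all these drifts and all initial points (Theorem \ref{T1}). On any group of step two, the diffusion is a non-anticipating functional of a Brownian motion (Corollary \ref{C1}).
\item In step three, a bounded H\"older drift can rule out strong solutions for all square roots at once, including path-dependent ones (Theorem \ref{T2}(1)).
\end{itemize}
The proof of the second result also shows that the square root in the first one cannot in general be taken to be $\sigma$ itself (Theorem \ref{T2}(2)).

Several earlier ideas enter the proofs. \'Emery and Schachermayer \cite{ES} showed that the solution of Tsirelson's equation becomes strong after a change of the driving Brownian motion. Dubins, Feldman, Smorodinsky and Tsirelson \cite{DFST} found a path-dependent drift for which no such change helps. Our square root acts on the central variables through rotations of the noise, as do Kendall's couplings of L\'evy areas \cite{Ke}; see also \cite{BCK}. A coupling may use the positions of both particles, whereas a square root sees only one. We overcome this by prescribing the connection induced by the SDE, in the sense of \cite{ELL}. The negative results combine Tsirelson's cosiness argument \cite{Ts} with a local time estimate in the spirit of Barlow \cite{Ba}. For pathwise non-uniqueness with additive noise and distributional drift, see Hess-Childs and Rowan \cite{HR}.

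Section 2 deals with groups of step two, and Section 3 contains the counterexamples.

\section{Singular SDEs on groups of step two}

\subsection{Framework and main result}

We identify a Carnot group $G$ with its Lie algebra $V_1\oplus\dots\oplus V_s$ by the exponential map. Let $V_1=\R^m$ have the standard basis $(e_i)$, and let $U_i$ be the left-invariant field with $U_i(0)=e_i$. We write $\bar x$ for the $V_1$-component of $x$, $|x|$ for a Euclidean norm making the layers orthogonal, $\delta_r$ for the dilations and $\cc$ for the Carnot--Carath\'eodory distance. Put
$$\ns f=(U_if)_{i\le m},\qquad \LL=\tfrac12\sum_iU_i^2,\qquad P_t=\mathrm e^{t\LL}.$$

A \emph{frame} is a Borel map $(t,x)\mapsto S_t(x)\in\R^{m\times N}$ with $SS^*=I$. Since $\sigma$ is injective, the square roots of $\sigma\sigma^*$ are exactly the matrices $\sigma S$. For an $N$-dimensional Brownian motion $W$, consider
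\begin{equation}\label{E2}
\dd X_t=(Z+\sigma b_t)(X_t)\dd t+(\sigma S_t)(X_t)\dd W_t,\qquad t\in[0,1].
\end{equation}
As in \cite{KR}, solutions are required to satisfy $\int_0^1|b_t(X_t)|^2\dd t<\infty$ a.s. A solution of \eqref{E2} solves \eqref{E1} with the Brownian motion $B=\int S_t(X_t)\dd W_t$. Thus the generator $\LL+\langle b,\ns\rangle$ is the same for all frames.

We say that \eqref{E1} has a \emph{strong realization} if it has a solution $(X,B)$ with respect to the filtration generated by some Brownian motion of finite or countable dimension. A strong solution of \eqref{E2} is a strong realization.

Let $b:[0,1]\times G\to\R^m$ be Borel, and set $b_t=0$ for $t>1$. We use the following assumption.
\begin{enumerate}
\item[$(A)$] There is $\ep\in(0,1]$ with the following property. For each $c\ge1$ there is a constant $K_c$ such that
$$\int_JP_{c(t-s)}|b_t|^2(x)\dd t\le K_c|J|^\ep$$
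for all $x\in G$, $s\ge0$ and Borel sets $J\subset[s,\infty)$.
\end{enumerate}
Since $\|P_t|f|^2\|_\infty\le Ct^{-Q/p}\|f\|_p^2$, H\"older's inequality shows that \eqref{LPS} implies $(A)$ with $\ep=1-2/q-Q/p$. The values $p=\infty$ and $q=\infty$ are allowed.

\begin{thm}\label{T1}
Let $G$ be a Carnot group of step two containing a lattice. There is $N=N(G)$ such that for every $w>0$ there exists a frame $\Sigma$ with $N$ columns and the following properties.
\begin{enumerate}
\item[$(1)$] $\Sigma_t$ is smooth on $G$ for every $t$, and $\Sigma_t\equiv(I,0)$ for all $t$ outside a set of measure at most $w$.
\item[$(2)$] For every $b$ satisfying $(A)$, in particular for every $b$ satisfying \eqref{LPS}, and every initial point, equation \eqref{E2} with $S=\Sigma$ has a strong solution, and pathwise uniqueness holds.
\end{enumerate}
\end{thm}

A lattice is a discrete cocompact subgroup. It exists if and only if the Lie algebra has rational structure constants in some basis \cite[Chapter 5]{CG}. This covers all Heisenberg groups with any left-invariant sub-Riemannian metric, the quaternionic Heisenberg groups, the examples in \cite[Remark 3.1]{HW}, and the free groups of step two.

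\begin{cor}\label{C1}
On any Carnot group of step two, \eqref{E1} has a strong realization for every $b$ satisfying $(A)$ and every initial point.
\end{cor}

\begin{proof}
Let $\tilde G$ be the free group of step two over $\R^m$, and let $\pi:\tilde G\to G$ be the homomorphism which is the identity on $V_1$. Since $\tilde P_t(f\circ\pi)=(P_tf)\circ\pi$, the drift $b\circ\pi$ satisfies $(A)$. Apply Theorem \ref{T1} on $\tilde G$ and project the solution by $\pi$.
\end{proof}

For a group without a lattice, the frame in this proof depends on the lifted process. We do not know whether this can be avoided.

Here is the plan of the proof of Theorem \ref{T1}. We build a periodic frame which pulls two solutions together on the compact quotient of $G$, and we run it repeatedly at a small scale $r$. The drift occasionally makes the two solutions slip apart. By periodicity they lock again at a nearby lattice translate, so their horizontal difference remains of order $r$. From time to time we run the same frame at a larger scale, which removes the difference with high probability.

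For the rest of this section, $G$ has step two and $\Gamma$ is a lattice in $G$.

\subsection{Krylov's estimate and weak existence}

The heat kernel of a Carnot group satisfies two-sided Gaussian bounds in terms of $\cc$, and its horizontal derivatives of order $k$ satisfy the upper bound with an extra factor $t^{-k/2}$; see \cite[Chapter IV]{VSC}. Hence there are $c_1,c_2\ge1$ such that
\begin{align}
|U_{i_1}\cdots U_{i_k}P_tf|(y)&\le Ct^{-k/2}P_{c_1t}|f|(x),&&0\le k\le3,\ \cc(x,y)\le\sqrt t,\label{H1}\\
P_v|f|&\le CP_{c_2t}|f|,&&t\le v\le c_1t.\label{H2}
\end{align}
In this section, constants depend on $b$ only through $\ep$ and an upper bound for $K_{c_2}$. Given $\kappa\in(0,\frac12)$ and $\tau>0$, let
$$F^r_t=|b_t|+\int_0^\tau h^{-\frac12-\kappa}P_{c_1r^2h}|b_{t+r^2h}|\,\dd h,\qquad r>0.$$
We denote by $\E^0_{s,x}$ the expectation for the solution with $b=0$ started from $x$ at time $s$.

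\begin{lem}\label{L1}
Assume $(A)$. For every frame and initial point, \eqref{E2} has a weak solution. Moreover, for any solution $X$ and any stopping time $\varsigma\le1$:
\begin{enumerate}
\item[$(1)$] $\E(\Phi(X)|\F_\varsigma)\le C(\E^0_{\varsigma,X_\varsigma}\Phi^2)^{1/2}$ for every Borel functional $\Phi\ge0$ of the path on $[\varsigma,1]$.
\item[$(2)$] For every Borel set $J\subset[0,1]$, with $C$ independent of $r$,
$$\E\bigg(\int_{J\cap[\varsigma,1]}F^r_t(X_t)^2\dd t\,\bigg|\,\F_\varsigma\bigg)\le C|J|^\ep.$$
\end{enumerate}
\end{lem}

\begin{proof}
We follow the Girsanov argument of \cite[Section 2.1]{HW}. By $(A)$ and Khasminskii's lemma, $\int_s^1|b_t|^2\dd t$ has all exponential moments under $\E^0_{s,x}$, uniformly in $(s,x)$. So Girsanov's theorem gives a weak solution $(X,B)$ of \eqref{E1}. Let $W'$ be an independent $N$-dimensional Brownian motion. Then $X$ solves \eqref{E2} with
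$$\dd W=S^*(X)\dd B+(I-S^*S)(X)\dd W'.$$

For (1), let $\varsigma_n$ be the first time at which $\int_\varsigma^\cdot|b_t(X_t)|^2\dd t=n$, or $1$ if there is no such time. Let $R_n$ be the stochastic exponential of $-\int_\varsigma^{\varsigma_n}\langle b_t(X_t),\dd B_t\rangle$. Under $\PP_n=R_n\PP$ the process $X$ agrees on $[\varsigma,\varsigma_n]$ with a solution for $b=0$, and
$$\E_n(R_n^{-2}|\F_\varsigma)\le\E_n\Big(\mathrm e^{6\int_\varsigma^{\varsigma_n}|b_t(X_t)|^2\dd t}\Big|\F_\varsigma\Big)^{1/2}\le C.$$
Apply the Cauchy--Schwarz inequality to $\E_n(R_n^{-1}\Phi 1_{\{\varsigma_n=1\}}|\F_\varsigma)$ and let $n\to\infty$.

For (2), note that $t-s+c_1r^2h$ lies between $v-s$ and $c_1(v-s)$, where $v=t+r^2h$. Jensen's inequality, \eqref{H2} and $(A)$, applied to the translates $J+r^2h$, therefore give
$$\int_JP_{t-s}(F_t^r)^2(x)\dd t\le C|J|^\ep,\qquad J\subset[s,1].$$
By the Markov property, the second moment of $\int_J(F^r_t)^2\dd t$ under $\E^0_{s,x}$ is at most $2C^2|J|^{2\ep}$. Now use (1).
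\end{proof}

\subsection{A contractive periodic frame}

Fix a smooth embedding $\iota$ of the compact manifold $\Gamma\backslash G$ into a Euclidean space. We regard $\iota$ as a periodic function on $G$ and put $\rho(x,x')=|\iota(x)-\iota(x')|$. By compactness, $\rho(x,x')$ is comparable to $\min_{g\in\Gamma}|x^{-1}gx'|$, and there are $c_0\in(0,1)$ and $C_0\ge1$ such that
\begin{equation}\label{RD}
\rho(x,x')\le C_0(1\wedge|x^{-1}x'|),\qquad |x^{-1}x'|\le C_0\rho(x,x')\ \text{ if }|x^{-1}x'|\le c_0.
\end{equation}
A frame is \emph{simple} if it is a step function of $t$ whose finitely many values are smooth, with bounded left-invariant derivatives. A simple frame is \emph{periodic} if $S_t(gx)=S_t(x)$ for all $g\in\Gamma$. Frames are padded with zero columns when necessary.

For two solutions $X,X'$ of \eqref{E2} with the same $W$, write
$$\xi=X^{-1}X'=(a,A)\in V_1\oplus V_2.$$
For an $m\times m$ matrix $H$ let $\mathcal B(H)=\frac12\sum_{i,j}H_{ij}[e_i,e_j]$. The group law $xy=x+y+\frac12[x,y]$ and It\^o's formula give
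\begin{equation}\label{XI}
\begin{split}
\dd a&=\dd\bar X'-\dd\bar X,\\
\dd A&=\tfrac12[a,\dd\bar X+\dd\bar X']+\mathcal B\big((S(X')-S(X))S(X)^*\big)\dd t,
\end{split}
\end{equation}
where $\dd\bar X=S(X)\dd W+b(X)\dd t$, and similarly for $\bar X'$.

\begin{lem}\label{L2}
There is $N=N(G)$ with the following property. For all $\gamma,\theta,w\in(0,1)$ there exist $\tau>0$ and a periodic frame $S$ on $[0,\tau]$ with $N$ columns, equal to $(I,0)$ on $[w\tau,\tau]$, such that the solutions $Y,Y'$ for $b=0$ from any $x,x'$ satisfy
$$\E\rho(Y_\tau,Y_\tau')^\gamma\le\theta\rho(x,x')^\gamma.$$
\end{lem}

\begin{proof}
For $b=0$, the linearization of \eqref{XI} at $\xi=0$ is
\begin{equation}\label{LIN}
\dd\dot a=(\dot\xi S)(Y)\dd W,\qquad
\dd\dot A=[\dot a,S(Y)\dd W]+\mathcal B\big((\dot\xi S)S^*\big)(Y)\dd t.
\end{equation}
Here $\dot\xi=(\dot a,\dot A)$ acts on $S$ as a left-invariant vector field. For a periodic frame on a finite interval, let $\Xi$ be the random linear map sending the initial value of \eqref{LIN} to its final value. Running frames one after another composes these maps. All estimates below are uniform in $Y_0$, so they can be composed using the Markov property and the subadditivity of $|\cdot|^\gamma$.

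(a) \emph{Contraction of $\dot a$.} The projection $\bar\Gamma$ is a lattice in $\R^m$. Take $k\ne0$ in its dual lattice and $n\in\mathbb N$. Put $v=k/|k|$, $\lambda=2\pi n|k|$ and $\phi(x)=\lambda\langle v,\bar x\rangle$. Run the periodic frame
$$S=\big(I-vv^*+\cos\phi\;vv^*,\ \sin\phi\;v\big)$$
for the time $1/\lambda$. We have $\dot\xi S=\lambda\langle v,\dot a\rangle\,v\,(-\sin\phi\;v^*,\cos\phi)$ and $(\dot\xi S)S^*=0$. Thus the component of $\dot a$ orthogonal to $v$ is constant, and
$$\langle v,\dot a_t\rangle=\langle v,\dot a_0\rangle\mathcal E_{\lambda^2t},$$
where $\mathcal E$ is the stochastic exponential of a one-dimensional Brownian motion. Now $\E\mathcal E_s^\gamma=\mathrm e^{-\gamma(1-\gamma)s/2}$. Summing over unit intervals, we also get $\E(\int_0^\infty\mathcal E_s^2\dd s)^{\gamma/2}<\infty$. The Burkholder--Davis--Gundy inequality then yields
$$\E|\dot A_{1/\lambda}-\dot A_0|^\gamma\le C(\lambda^{-\gamma/2}+\lambda^{-\gamma})|\dot a_0|^\gamma.$$
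So as $n\to\infty$, the map $\Xi$ tends in $L^\gamma$ to the map which projects $\dot a$ onto $k^\perp$ and fixes $\dot A$.

If $k$ runs through a basis of the dual lattice, the product of these projections of $\R^m$ has norm less than one. Repeating this product, we obtain for every $\eta>0$ a periodic frame with $m+1$ columns such that
\begin{equation}\label{HC}
\E|\Xi(a,A)-(0,A)|^\gamma\le\eta|(a,A)|^\gamma.
\end{equation}

(b) \emph{Contraction of $\dot A$.} Since $\mathcal B$ maps the antisymmetric matrices onto $V_2$, there are antisymmetric $J_1,\dots,J_d$, $d=\dim V_2$, such that $\mathcal B(\sum_lA_lJ_l)=-A$ for all $A\in V_2$. Choose finitely many smooth functions $\chi_j$ on $\Gamma\backslash G$ with $\sum_j\chi_j^2=1$, each supported in an open set which lifts diffeomorphically to $G$. Let $z_{jl}$ be the $l$-th central coordinate of this lift. Consider the frame consisting of the blocks
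$$S=\big(d^{-1/2}\chi_j\exp(d\,z_{jl}J_l)\big)_{j,l}.$$
For central $A$ we have $Az_{jl}=A_l$ and $\sum_j\chi_jA\chi_j=0$. Therefore $(AS)S^*=\sum_lA_lJ_l$, and the drift of $\dot A$ in \eqref{LIN} is $-\dot A+O(|\dot a|)$.

Start \eqref{LIN} from $(0,A)$. Then $\E|\dot\xi_t-(0,A)|^2\le Ct|A|^2$ for $t\le1$, so that
$$\frac{\dd}{\dd t}\E|\dot A_t|^2=\big(-2+O(\sqrt t)\big)|A|^2.$$
Fix a small $s>0$ for which $\E|\dot A_s|^2\le(1-s)|A|^2$.

(c) \emph{Local contraction.} Run the frame of \eqref{HC}, then that of (b) for the time $s$, and then that of \eqref{HC} again. The result satisfies
$$\E|\Xi\xi|^\gamma\le\big((1-s)^{\gamma/2}+C\eta\big)|\xi|^\gamma,$$
with $C$ independent of $\eta$. Choosing $\eta$ small and iterating, we can make the factor as small as we wish. By Gronwall's lemma, the solutions of \eqref{XI} and \eqref{LIN} with the same initial value $\xi$, $|\xi|\le1$, differ by $O(|\xi|^2)$ in $L^2$. By periodicity we may replace $x'$ by any $gx'$, $g\in\Gamma$. Hence there are a periodic frame $S^{\rm loc}$ and $\rho_1>0$ such that, at the final time of $S^{\rm loc}$,
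\begin{equation}\label{LOC}
\E\rho(Y,Y')^\gamma\le\tfrac12\rho(x,x')^\gamma\qquad\text{if }\rho(x,x')\le\rho_1.
\end{equation}

(d) \emph{Global contraction.} Let $\psi=(1,\iota)/\sqrt{1+|\iota|^2}$ and $S^{\rm mix}=(\psi_jI)_j$. Because $|\psi|=1$, the equation for this frame is $\dd Y=\sigma S^{\rm mix}(Y)\circ\dd W$. If $\rho(x,x')>0$, then $\psi(x)$ and $\psi(x')$ are linearly independent. So, off the diagonal of $(\Gamma\backslash G)^2$, the associated control system can give the two points arbitrary horizontal velocities. Keep $x'$ fixed and move $x$ towards it along a horizontal path, stopping just before they first meet in $\Gamma\backslash G$. The support theorem \cite{SV} shows that
$$\PP\big(\rho(Y_1,Y_1')^\gamma<\tfrac12\rho_1^\gamma\big)>0.$$
On the diagonal this probability is one. It is lower semicontinuous in $(x,x')$, and hence bounded below by some $2p_0>0$. Also $\E\rho(Y_1,Y_1')^\gamma\le C\rho^\gamma$, where $\rho=\rho(x,x')$.

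Run $S^{\rm mix}$ for unit time, and then run $S^{\rm loc}$ $n$ times. Let $\rho^{(i)}$ be the distance after $i$ runs of $S^{\rm loc}$, and let $\Omega_0=\{\max_{0\le i\le n}\rho^{(i)}>\rho_1\}$. By \eqref{LOC}, the sequence $2^i(\rho^{(i)})^\gamma$, stopped when $\rho^{(i)}>\rho_1$, is a supermartingale. Thus, with $C_1$ independent of $n$,
$$\PP(\Omega_0)\le(1-p_0)\wedge C_1\rho^\gamma,\qquad \E\big[(\rho^{(n)})^\gamma;\Omega_0^c\big]\le C_12^{-n}\rho^\gamma.$$
The function $V(\rho)=1\wedge\frac{C_1\rho^\gamma}{1-p_0}$ is comparable to $\rho^\gamma$, because $\rho$ is bounded. For large $n$ we conclude that $\E V(\rho^{(n)})\le(1-p_0/2)V(\rho)$.

Let $\tau_0$ be the duration of this frame. Repeat it $j$ times and continue with $(I,0)$ until $\tau=j\tau_0/w$. During the last part, $a$ is constant and $\dd A=[a,\dd B]$. Therefore
$$\E\rho(Y_\tau,Y'_\tau)^\gamma\le C(1+\tau)^{\gamma/2}(1-p_0/2)^j\rho^\gamma,$$
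and it remains to take $j$ large. The numbers of columns in (a), (b) and (d) do not depend on $\gamma,\theta,w$.
\end{proof}

\subsection{Perturbation by the singular drift}

Fix $\gamma,w\in(0,1)$, $\kappa\in(0,\frac12)$ and a simple frame $S^\circ$ on $[0,1]$. Put
$$\nu=\frac1{1-\kappa}\in(1,2),\qquad\theta=\frac1{16C_0^2},$$
and take $\tau$ and $S$ from Lemma \ref{L2}. Constants may depend on all these data.

A \emph{cycle of scale} $r\le1$ is an interval $I=[s,s+\tau r^2]\subset[0,1]$. Its \emph{model frame} equals $S_{(t-s)/r^2}(\delta_{1/r}x)$ for $t<s+w\tau r^2$, and $S^\circ_t(x)$ on the rest of $I$. For two solutions $X,X'$ and $t\in I$, put
$$D_t=1\wedge|\delta_{1/r}\xi_t|,\qquad \rho_t=\rho(\delta_{1/r}X_t,\delta_{1/r}X_t').$$
A star on a process denotes the supremum of its norm over $I$. We write $\rho_+$ for the value of $\rho_t$ at the end of $I$, and $\E_s=\E(\cdot|\F_s)$. Finally, let
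$$\mathcal H=\int_I\big(F_t^r(X_t)^2+F^r_t(X'_t)^2\big)\dd t,\qquad \beta^2=\E_s\mathcal H+r^2+\cc(X_s,X_s')^2.$$

\begin{lem}\label{L3}
Assume $(A)$. Let $\Sigma$ be a frame which equals the model frame for $t\in I\setminus J$, where $|J|\le r^{6/\ep}$. Let $X,X'$ solve \eqref{E2} with the frame $\Sigma$ and the same $W$.
\begin{enumerate}
\item[$(1)$] On $\{\cc(X_s,X'_s)\le1\}$,
$$\E_s\rho^*\le C(\rho_s+\beta),\qquad \E_s\rho_+^\gamma\le\theta\rho_s^\gamma+C\beta^\gamma.$$
\item[$(2)$] On $\{D_s<c_0\}$,
$$\E_sD^*\le C(D_s+\beta^\nu),\qquad \E_s\rho_+^\gamma\le2\theta\rho_s^\gamma+C\beta^{\nu\gamma}.$$
\end{enumerate}
The constant $C$ is independent of $r$, $s$ and $\Sigma$.
\end{lem}

\begin{proof}
In both cases $\beta\le C$ by Lemma \ref{L1}. We condition on $\F_s$ and rescale the cycle to $[0,\tau]$. That is, we replace $X_t$ by $\delta_{1/r}X_{s+r^2t}$, $b_t$ by $rb_{s+r^2t}\circ\delta_r$, and $\Sigma_t$ by $\Sigma_{s+r^2t}\circ\delta_r$. With $F_t=rF^r_{s+r^2t}\circ\delta_r$ we then have
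$$F_t=|b_t|+\int_0^\tau h^{-\frac12-\kappa}P_{c_1h}|b_{t+h}|\dd h,\qquad
\mathcal H=\int_0^\tau\big(F_t(X_t)^2+F_t(X_t')^2\big)\dd t.$$
The rescaled exceptional set $J$ has measure at most $r^4$. By Lemma \ref{L1}(2), it contributes at most $Cr^4$ to $\E\mathcal H$.

(a) \emph{Comparison with $b=0$.} Choose predictable orthogonal matrices $O_t$ with $S_t(X_t)O_t=\Sigma_t(X_t)$, taking $O_t=I$ on $[0,w\tau)\setminus J$. Then $\tilde W=\int O\,\dd W$ is a Brownian motion. The error
$$e_t=\Sigma_t(X'_t)-S_t(X_t')O_t$$
is bounded and vanishes on $[0,w\tau)\setminus J$. On $[w\tau,\tau]\setminus J$ it equals $\Sigma_t(X_t')-\Sigma_t(X_t)$, so there $|e_t|\le Cr\,\cc(X_t,X_t')$.

Let $Y,Y'$ be the solutions for $b=0$, with frame $S$ and noise $\tilde W$, starting from $X_0,X'_0$. Let $\zeta,\zeta',y,y'$ be the images of $X,X',Y,Y'$ under $\iota$. The processes $y,y'$ solve a Euclidean SDE driven by $\tilde W$, whose coefficients we extend to $C_b^2$ functions. The processes $\zeta,\zeta'$ solve the same SDE with the respective additional terms
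$$f_t(X_t)\dd t\qquad\text{and}\qquad f_t(X_t')\dd t+\ns\iota(X'_t)e_t\dd W_t,$$
where $f=(\ns\iota)b$. Put
$$K_t=\int_0^t\big(f_v(X_v')-f_v(X_v)\big)\dd v,\qquad
\Pi=\E K^*+\E\Big(\int\ns\iota(X')e\,\dd W\Big)^{\!*}.$$

We use the following form of Gronwall's lemma. Suppose that $\Delta=\pi+\int\alpha\,\dd t+\int\alpha'\dd\tilde W$ is bounded and $|\alpha|+|\alpha'|\le C(|\Delta|+\varphi)$. Then $\E\Delta^*\le C\E(\pi^*+\varphi^*)$. This follows by applying Davis's inequality on successive short intervals.

We apply it first to $\zeta'-\zeta$, and then to $\Delta=(\zeta'-\zeta)-(y'-y)$. For the second application, note that for $g\in C_b^2$
$$|g(\zeta')-g(\zeta)-g(y')+g(y)|\le C|\Delta|+C|y'-y|\,|\zeta-y|,$$
and that $\|(y'-y)^*\|_2\le C\rho_0$ and $\|(\zeta-y)^*\|_2\le C\beta$. Together with Lemma \ref{L2}, this gives
\begin{equation}\label{CMP}
\E\rho^*\le C(\rho_0+\Pi),\qquad \E\rho_+^\gamma\le\theta\rho_0^\gamma+C(\Pi+\rho_0\beta)^\gamma.
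\end{equation}

(b) \emph{The smoothing estimate.} We claim that
\begin{equation}\label{PI}
\Pi\le C\beta(\E D^*)^\kappa+C\beta^2.
\end{equation}
Write $\cc_t=\cc(X_t,X_t')$. We have $\cc_t\le C(1+\cc_t)D_t^{1/2}$. Lemma \ref{L1}(1), applied to the displacement of each solution, gives $r\|1+\cc^*\|_2\le C\beta$. Hence the second term in $\Pi$ is at most $C\beta(\E D^*)^{1/2}+Cr^2$, as required.

For $K$ we use the It\^o--Tanaka trick of \cite{FGP}. Let $u_t=\int_t^\tau P_{v-t}f_v\dd v$. For each $t$, almost surely,
\begin{equation}\label{IT}
\int_0^tf_v(X_v)\dd v=u_0(X_0)-u_t(X_t)+\int_0^t\ns u_v(X_v)\,\dd\bar X_v.
\end{equation}
Indeed, along a horizontal Brownian motion, $(P_{v-t}f_v)_{t\le v}$ is for a.e.\ $v$ a square integrable martingale with integrand $\ns P_{v-t}f_v$. Integrating in $v$ by the stochastic Fubini theorem gives \eqref{IT} for that process. The change of measure in Lemma \ref{L1} transfers the identity to $X$, and likewise to $X'$.

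Central vector fields are linear combinations of the $[U_i,U_j]$. Let $D=1\wedge|x^{-1}x'|$. If $D/h$ is small, integrate \eqref{H1} along the curve $\lambda\mapsto x\cdot\lambda(x^{-1}x')$, $0\le\lambda\le1$. Otherwise use \eqref{H1} at $x$ and $x'$ separately. For $k=0,1$ and $h\le\tau$ we obtain
$$|\ns^kP_hf(x)-\ns^kP_hf(x')|\le Ch^{-k/2}\Big(1\wedge\frac Dh\Big)\big(P_{c_1h}|f|(x)+P_{c_1h}|f|(x')\big).$$
Since $|f|\le C|b|$ and $2\kappa\le\frac12+\kappa$, it follows that $|\ns u|\le CF$ and
\begin{equation}\label{UU}
\begin{split}
|u_t(x)-u_t(x')|&\le CD^{2\kappa}\big(F_t(x)+F_t(x')\big),\\
|\ns u_t(x)-\ns u_t(x')|&\le CD^{\kappa}\big(F_t(x)+F_t(x')\big).
\end{split}
\end{equation}
Subtracting \eqref{IT} for $X$ from the same identity for $X'$, we get for a.e.\ $t$
$$K_t=k_0-\big(u_t(X_t')-u_t(X_t)\big)+\mathcal M_t+\mathcal V_t.$$
Here $k_0$ does not depend on $t$, $\mathcal M$ is the local martingale part, and $\mathcal V$ comes from the terms $(\ns u)b$, so that $\mathcal V^*\le C\mathcal H$. Outside $J$ we have $|\Sigma_t(X_t)-\Sigma_t(X_t')|\le CD_t^{1/2}$. Thus \eqref{UU} gives
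$$\E\mathcal M^*\le C\E\big[(D^*)^\kappa\mathcal H^{1/2}\big]+Cr^2.$$

If $D^*=0$, then $K=0$. Otherwise let $h=\tau(D^*)^{2\kappa}$. On any subinterval of $[0,\tau]$ of length $h$, the oscillation of $K$ is at most $C(h\mathcal H)^{1/2}$. By \eqref{UU}, the average of $|u_t(X_t')-u_t(X_t)|$ over such an interval is at most $C(D^*)^{2\kappa}(\mathcal H/h)^{1/2}$. Comparing the averages of $K$ over two such intervals, containing $0$ and $t$ respectively, we find
$$K^*\le2\mathcal M^*+C\mathcal H+C(D^*)^\kappa\mathcal H^{1/2}.$$
As $2\kappa<1$, we have $\E[(D^*)^\kappa\mathcal H^{1/2}]\le\beta(\E D^*)^\kappa$. This proves \eqref{PI}.

(c) Since $D\le1$, \eqref{PI} gives $\Pi\le C\beta$, and (1) follows from \eqref{CMP}. If $D_0<c_0$, then \eqref{RD} and the continuity of $D$ imply $D^*\le C\rho^*$. So
$$\E D^*\le C\rho_0+C\beta(\E D^*)^\kappa+C\beta^2,$$
and Young's inequality yields $\E D^*\le C(\rho_0+\beta^\nu)$. Insert this into \eqref{PI} and use $1+\nu\kappa=\nu$. For every $\eta>0$ we get
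$$\Pi+\rho_0\beta\le C\beta\rho_0^\kappa+C\beta^\nu\le\eta\rho_0+C_\eta\beta^\nu.$$
With \eqref{CMP} and a small $\eta$, this proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

The frame $\Sigma$ is obtained by iterating the following proposition.

\begin{prp}\label{P1}
Let $S^\circ$ be a simple frame with $N$ columns, and let $w,\eta\in(0,1)$, $\ep\in(0,1]$ and $K>0$. There exist $\omega>0$, a finite $\eta$-dense set $\mathcal T\subset[0,1]$, and a simple frame $S^\bullet$ with $N$ columns, equal to $S^\circ$ outside a set of times of measure at most $w$, with the following property.

Let $b$ satisfy $(A)$ with this $\ep$ and with $K_{c_2}\le K$. Let $\Sigma$ be a frame which equals $S^\bullet$ outside a set of times of measure at most $\omega$. Then any two solutions of \eqref{E2} with frame $\Sigma$, the same noise and the same initial point satisfy
$$\PP\Big(\max_{t\in\mathcal T}|\xi_t|>\eta\Big)\le\eta.$$
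\end{prp}

\begin{proof}
(a) \emph{Construction.} Fix an integer $l\ge8/\ep$. Choose $\gamma\in[\frac34,1)$ and $\kappa<\frac12$ so close to $1$ and $\frac12$ that
$$\nu\gamma\ge\tfrac32,\qquad(l+2)(2-\nu\gamma)\le\ep/4.$$
Take $\tau$ and $S$ as in the previous subsection. Let $M$ be a large power of $2$. All constants below are independent of $M$. Put
$$R=M^{-l},\qquad r=R/M^2,\qquad n=M^6,\qquad\omega=r^{6/\ep}.$$
A \emph{block} consists of consecutive cycles of scales $R,R/2,R/4,\dots,2r$, called its \emph{descent}, followed by $n$ \emph{fine} cycles of scale $r$. Its length $L$ is comparable to $nr^2=M^2R^2$, and
\begin{equation}\label{PAR}
nR^{\gamma\ep}\le1,\qquad L^{1+\ep}\le Cr^2,\qquad r\sqrt L/R^2\le C/M.
\end{equation}
Place as many blocks $[s_j,s_{j+1}]$, $s_j=jL$, as fit in $[0,1]$, and let $\mathcal T$ be the set of their starting times. Let $S^\bullet$ be the model frame on every cycle, and $S^\circ$ after the last block.

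Number the cycles in time order. Cycle $i$ starts at $t_i$ and has scale $r_i$, and the quantities $D^i,\rho^i,\mathcal H_i,\beta_i$ refer to it. Put $\epsilon_i=(\E\mathcal H_i+r_i^2)^{\nu\gamma/2}$. On $\{D^i_{t_i}<c_0\}$ we have $\cc(X_{t_i},X'_{t_i})\le Cr_i$, so Jensen's inequality gives
$$\E\big[\beta_i^{\nu\gamma};D^i_{t_i}<c_0\big]\le C\epsilon_i.$$
The descents occupy a set of measure at most $CM^{-2}$ and involve $2\log_2M$ scales. Apply Lemma \ref{L1}(2) to each scale separately. The sum of $\E\mathcal H_i+r_i^2$ over the descents is then at most $CM^{-2\ep}\log M$, and the sum over all cycles is at most $C$. There are at most $Cr^{-2}$ cycles, and $r^{\nu\gamma-2}\le M^{\ep/4}$. By H\"older's inequality,
\begin{equation}\label{SUM}
\sum_{\text{all cycles}}\epsilon_i\le CM^{\ep/4},\qquad\sum_{\text{descents}}\epsilon_i\le CM^{-\ep}.
\end{equation}

(b) \emph{Before a slip.} We say that a \emph{slip} occurs in cycle $i$ if $D^i_t\ge c_0$ at some time $t$ of that cycle. Let $\Omega_j$ be the event that there is no slip in any descent before $s_j$, and put
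$$\mathcal D_j=1\wedge|\delta_{1/R}\xi_{s_j}|,\qquad v_j=\E[\mathcal D_j^\gamma;\Omega_j].$$
Then $v_0=0$.

Fix a block $j$. For a cycle $i$ of this block, let $\Omega_{j,i}$ be the part of $\Omega_j$ on which the earlier cycles of the block have no slip. Put $d_i=\E[(D^i_{t_i})^\gamma;\Omega_{j,i}]$. For the first cycle, $d_i=v_j$. If cycle $i$ has no slip, then $D^{i+1}_{t_{i+1}}\le4C_0\rho^i_+$ by \eqref{RD}. So Lemma \ref{L3}(2) and the choice of $\theta$ give
$$d_{i+1}\le\tfrac12d_i+C\epsilon_i,\qquad \PP(\Omega_{j,i},\ \text{slip in cycle }i)\le C(d_i+\epsilon_i).$$
For the second bound we used $1\wedge x\le x^\gamma$; the case $D^i_{t_i}\ge c_0$ is covered by the term $Cd_i$.

Let $E_j$ and $E_j'$ be the sums of $\epsilon_i$ over block $j$ and over its descent, respectively. Summing the last inequalities, we obtain
\begin{align}
\PP(\Omega_j\setminus\Omega_{j+1})&\le C(v_j+E_j'),\label{B1}\\
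\PP(\Omega_j,\ \text{some slip in block }j)&\le C(v_j+E_j).\label{B2}
\end{align}
Moreover, since $|\delta_{1/R}\xi|\le M^{-2}|\delta_{1/r}\xi|$,
\begin{equation}\label{B3}
\E[\mathcal D_{j+1}^\gamma;\ \Omega_j,\ \text{no slip in block }j]\le CM^{-2\gamma}(v_j+E_j).
\end{equation}

(c) \emph{After a slip.} Let $\varsigma$ be the time of the first slip in block $j$, and suppose that this slip occurs in a fine cycle. Then $|\delta_{1/r}\xi_\varsigma|\le4$. We claim that
\begin{equation}\label{B4}
\E_\varsigma\mathcal D_{j+1}^\gamma\le CM^{-\gamma}.
\end{equation}
Let $\varsigma'=s_{j+1}\wedge\inf\{t\ge\varsigma:|\delta_{1/R}\xi_t|\ge1\}$. Between $\varsigma$ and $\varsigma'$ we have $\cc(X_t,X_t')\le CR$. Hence $\beta_i\le CR^\ep$ on $\{\varsigma\le t_i<\varsigma'\}$, by Lemma \ref{L1}(2). For the cycles of the block with $t_i\ge\varsigma$, put
$$y_i=\E_\varsigma\big[(\rho^i_{t_i})^\gamma;\,t_i<\varsigma'\big].$$
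All these cycles have the same scale, so Lemma \ref{L3}(1) gives $y_{i+1}\le\frac12y_i+CR^{\gamma\ep}$. By \eqref{PAR}, $\sum_iy_i\le C$. This expresses the fact that the two solutions lock again modulo the lattice $\delta_r\Gamma$.

Consider
$$\Theta=\int_\varsigma^{\varsigma'}|\Sigma_t(X_t')-\Sigma_t(X_t)|^2\dd t.$$
The cycle containing $\varsigma$ and the exceptional times together contribute at most $Cr^2$. At all other times the integrand is at most $C(\rho^i_t+R^2)$. The first estimate in Lemma \ref{L3}(1) therefore gives
$$\E_\varsigma\Theta\le Cr^2\Big(1+\sum_iy_i+nR^\ep\Big)\le Cr^2.$$
Next, by Lemma \ref{L1}(2) and \eqref{PAR},
$$\E_\varsigma\bigg(\int_\varsigma^{\varsigma'}\big(|b_t(X_t)|+|b_t(X'_t)|\big)\dd t\bigg)^2\le CL^{1+\ep}\le Cr^2.$$
Insert these two bounds into \eqref{XI}. We get first $\E_\varsigma\sup_{[\varsigma,\varsigma']}|a|^2\le Cr^2$, and then
$$\E_\varsigma\sup_{[\varsigma,\varsigma']}|A|\le C\big(r^2+r\sqrt L+\sqrt{L\,\E_\varsigma\Theta}\big)\le Cr\sqrt L.$$
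By \eqref{PAR}, $\E_\varsigma|\delta_{1/R}\xi_{\varsigma'}|\le C/M$. Since $\mathcal D_{j+1}\le|\delta_{1/R}\xi_{\varsigma'}|$, the claim \eqref{B4} follows.

(d) \emph{Conclusion.} Estimates \eqref{B2}, \eqref{B3} and \eqref{B4} give
$$v_{j+1}\le CM^{-\gamma}(v_j+E_j).$$
For large $M$, this and \eqref{SUM} imply $\sum_jv_j\le CM^{\ep/4-\gamma}\le CM^{-1/2}$. By \eqref{B1} and \eqref{SUM}, the probability of a slip in some descent is at most $C(M^{-1/2}+M^{-\ep})$. Outside this event, $|\xi_t|\le R$ for all $t\in\mathcal T$. As $\mathcal T$ is $2L$-dense, it remains to take $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $w<1$. Let $S^{(0)}=(I,0)$ and $\omega_0=w$. For $k\ge1$, let $S^{(k)},\omega_k,\mathcal T_k$ be given by Proposition \ref{P1} for $S^\circ=S^{(k-1)}$, with $\ep=1/k$, $K=k$, $\eta=2^{-k}$, and with $w$ replaced by
$$w_k=2^{-k}\min_{j<k}\omega_j.$$
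Since $\sum_kw_k\le w$, the sequence $S_t^{(k)}$ is eventually constant in $k$ for a.e.\ $t$. Let $\Sigma_t$ be its limit, and put $\Sigma_t=(I,0)$ on the remaining null set. Then (1) holds. Moreover, $\Sigma$ differs from $S^{(k)}$ on a set of times of measure at most $\sum_{j>k}w_j\le\omega_k$.

A drift satisfying $(A)$ satisfies it with $\ep=1/k$ and $K_{c_2}\le k$ for all large $k$. Take two solutions with the same noise and initial point. By Proposition \ref{P1} and the Borel--Cantelli lemma, almost surely $\max_{\mathcal T_k}|\xi_t|\le2^{-k}$ for all large $k$. Since $\xi$ is continuous and $\mathcal T_k$ is $2^{-k}$-dense, $\xi\equiv0$. This is pathwise uniqueness. Strong existence follows from Lemma \ref{L1} and the Yamada--Watanabe theorem.
\end{proof}

\section{Singular SDEs without strong solutions}

\subsection{Main result}

The quaternionic Heisenberg group has $V_1=\R^4$, $V_2=\R^3$ and $[a,v]=(\langle J_la,v\rangle)_{l\le3}$, where $J_1,J_2,J_3$ are the left multiplications by the imaginary units. It is one of the generalized Heisenberg groups of \cite{HW}, and Theorem \ref{T1} applies to it.

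\begin{thm}\label{T2}
Let $\alpha\in(0,\frac12)$. In each of the following cases there is a bounded, time-independent drift $b$, which is $\alpha$-H\"older continuous with respect to $\cc$, such that the conclusion holds for every initial point.
\begin{enumerate}
\item[$(1)$] Let $G$ be a free Carnot group of step at least three with $m\ge m_0$ generators, where $m_0$ is an absolute constant. Then \eqref{E1} has no strong realization. In particular, for every frame, \eqref{E2} has no strong solution and pathwise uniqueness fails.
\item[$(2)$] Let $G$ be the quaternionic Heisenberg group. Then \eqref{E1} has no strong solution.
\end{enumerate}
\end{thm}

In both cases \eqref{E1} is weakly well-posed by Girsanov's theorem, and the law of $\bar X$ is equivalent to the Wiener measure. Thus (1) exhibits the phenomenon of \cite{DFST} in a time-homogeneous, finite-dimensional Markov diffusion with continuous coefficients. We do not determine the best values of $m_0$ and $\alpha$.

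\subsection{Proof of Theorem \ref{T2}}

For (1), realize the free Lie algebra of step three inside the tensor algebra of $\R^m$, with the Hilbert--Schmidt norms. Let $G$ be its quotient by the central subspace
$$\Big\{\mathrm t(v):=\sum_i[[v,e_i],e_i]:\ v\in\R^m\Big\}.$$
It suffices to prove (1) for this group. Indeed, the drift lifts to every free group of step at least three, and a strong realization on that group would project to one on $G$.

By a \emph{coupling} we mean two solutions $(X,B)$, $(X',B')$ of \eqref{E1} on the same filtered space. In case (1) it is arbitrary. In case (2) we require $\langle B^i,B'^j\rangle_t=\varrho t\,1_{\{i=j\}}$ for a constant $\varrho\in[0,1]$. As before, write $\xi=X^{-1}X'$, $a=\bar\xi$ and $\cc_t=\cc(X_t,X_t')$.

The geometry of $G$ enters through the following fact. There is a smooth function $\Psi>0$ on $G\setminus\{0\}$, with $\Psi\circ\delta_r=\Psi/r$, such that for every drift with $|b|\le1$ and every coupling,
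\begin{equation}\label{LY}
\dd\Psi(\xi_t)\le\big(C\Psi-c|a|^2\Psi^5\big)(\xi_t)\dd t+\dd(\text{local martingale})\quad\text{while }\xi_t\ne0.
\end{equation}
Here $c,C>0$ depend only on $G$. We prove \eqref{LY} in the next subsection.

Since $\Psi(\xi_t)$ is comparable to $1/\cc_t$, optional stopping gives constants $K\ge2$ and $C$ such that, for any stopping time $\varsigma$, on $\{\cc_\varsigma>0\}$,
\begin{equation}\label{TR}
\PP\Big(\inf_{[\varsigma,1]}\cc_t\le\frac{\cc_\varsigma}K\,\Big|\,\F_\varsigma\Big)\le\frac14,\qquad
\E\Big(\int_\varsigma^1\frac{|a_t|^2}{\cc_t^5}\dd t\,\Big|\,\F_\varsigma\Big)\le\frac C{\cc_\varsigma}.
\end{equation}
So no coupling is likely to bring the solutions much closer. We now construct a drift which prevents them from staying at any fixed small distance.

(a) \emph{The drift.} Fix $\ep>0$ with $(2Q+5)\ep<\frac12-\alpha$. For a small $\ell_0>0$ and $k\ge1$, put
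$$\ell_k=\ell_{k-1}^{1+\ep},\qquad \Lambda_k=3K^2\ell_{k-1}.$$
Let $\mathcal N_k$ be a maximal $3\Lambda_k$-separated subset of $(G,\cc)$. Take $\psi\in C_0^\infty(B(0,1))$ with $\psi(x)=\bar x_1$ on $B(0,\frac12)$, and define
$$u_k(x)=\ell_k^{2+\alpha}\sum_{g\in\mathcal N_k}\psi\big(\delta_{1/\ell_k}(g^{-1}x)\big),\qquad
u=\sum_{k\ge1}u_k,\qquad b=-\frac{\LL u}{1+U_1u}\,e_1.$$
We have $|\ns^ju_k|\le C\ell_k^{2+\alpha-j}$ for $j\le3$. Hence, for small $\ell_0$, $|\ns u|\le\frac12$, $|b|\le1$, and $b$ is $\alpha$-H\"older continuous.

Apply It\^o's formula to the partial sums of $u$ and pass to the limit. By the choice of $b$, the process $\langle\bar X_t,e_1\rangle+u(X_t)$ is a martingale with bracket $\int h(X_t)^2\dd t$, where $h=|e_1+\ns u|$. So for every coupling,
$$M_t=\langle a_t,e_1\rangle+u(X_t')-u(X_t)$$
is a martingale satisfying
\begin{equation}\label{MM}
|M_t|\le2\cc_t,\qquad \dd\langle M\rangle_t\ge\big(h(X_t)-h(X_t')\big)^2\dd t.
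\end{equation}

Let
$$\mathcal K=\{x:\ \cc(x,\mathcal N_j)\ge20K^2\ell_j\text{ for all }j\ge1\}.$$
Its complement in $B(0,1)$ has volume at most $C\sum_j(\ell_j/\Lambda_j)^Q$. Thus $\mathcal K$ has positive volume if $\ell_0$ is small. Let $\mathcal G_k$ be the union of the balls $B(g,\ell_k/2)$ over all $g\in\mathcal N_k$ with $\cc(g,\mathcal K)\le3\Lambda_k$.

Suppose that $x\in\mathcal G_k$ and $3\ell_k\le\cc(x,x')\le\Lambda_k$. Both points are within $13K^2\ell_{k-1}$ of $\mathcal K$, so they lie outside the supports of all $u_j$ with $j<k$. Moreover, $x'$ lies outside the support of $u_k$, while $\ns u_k(x)=\ell_k^{1+\alpha}e_1$. The terms with $j>k$ contribute at most $C\ell_{k+1}^{1+\alpha}$ to $\ns u$. For small $\ell_0$ we therefore have
\begin{equation}\label{SEP}
|h(x)-h(x')|\ge\tfrac12\ell_k^{1+\alpha},\qquad |u(x)|+|u(x')|\le C\ell_k^{2+\alpha}.
\end{equation}

(b) \emph{Time spent at one scale.} Fix $k$ and write $\ell,\Lambda,\mathcal G$ for $\ell_k,\Lambda_k,\mathcal G_k$. An \emph{excursion} $[\varsigma,\varsigma']$ starts when $\cc_t\in[3K\ell,\Lambda/K]$. It ends when $\cc_t$ leaves $(3\ell,\Lambda)$, or at time $1$. For another excursion to start, $\cc_t$ must first fall from $\cc_\varsigma$ to $3\ell$, or from $\Lambda$ to $\Lambda/K$. By \eqref{TR} this has conditional probability at most $\frac12$. So the expected number of excursions is at most $2$.

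Consider one excursion, and condition on $\F_\varsigma$. Put $\eta=\ell^{3/2+\alpha}$. By \eqref{TR},
$$\E\int_\varsigma^{\varsigma'}1_{\{|a_t|>\eta\}}\dd t\le\frac{C\Lambda^5}{\ell\eta^2}.$$
Let $\varphi(0)=\varphi'(0)=0$ and $\varphi''=1_{[-2\eta,2\eta]}$, so that $0\le\varphi(y)\le2\eta|y|$. It\^o's formula and \eqref{MM} give
$$\E\int_\varsigma^{\varsigma'}1_{\{|M_t|\le2\eta\}}\dd\langle M\rangle_t\le C\eta\Lambda.$$
If $X_t\in\mathcal G$ and $|a_t|\le\eta$ during the excursion, then \eqref{MM} and \eqref{SEP} imply $|M_t|\le2\eta$ and $\dd\langle M\rangle_t\ge\frac14\ell^{2+2\alpha}\dd t$. Consequently,
\begin{equation}\label{OG}
\E\int_\varsigma^{\varsigma'}1_{\mathcal G}(X_t)\dd t\le C\Big(\frac{\Lambda^5}{\ell\eta^2}+\frac{\eta\Lambda}{\ell^{2+2\alpha}}\Big)\le C\Big(\frac\Lambda\ell\Big)^5\ell^{\frac12-\alpha}.
\end{equation}

Every point of $\mathcal K$ is within $3\Lambda$ of the centre of one of the balls forming $\mathcal G$. The Gaussian lower bound thus gives $P_{\Lambda^2}1_{\mathcal G}\ge c(\ell/\Lambda)^Q$ on $\mathcal K$. By Girsanov's theorem and the Cauchy--Schwarz inequality,
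$$\PP(X_{t+\Lambda^2}\in\mathcal G|\F_t)\ge c(\ell/\Lambda)^{2Q}1_{\mathcal K}(X_t),\qquad t\le1-\Lambda^2.$$
Multiply by $1_{\{\varsigma\le t<\varsigma'\}}$, integrate in $t$ and take expectations. We get
$$c\Big(\frac\ell\Lambda\Big)^{2Q}\E\int_\varsigma^{\varsigma'}1_{\mathcal K}(X_t)\dd t\le\E\int_\varsigma^{\varsigma'}1_{\mathcal G}(X_t)\dd t+C\Lambda^2.$$
Now use \eqref{OG} and $\Lambda/\ell\le C\ell^{-\ep}$, and sum over the excursions. With $\ep'=\frac12-\alpha-(2Q+5)\ep>0$,
$$\E\int_0^11_{\mathcal K}(X_t)1_{\{3K\ell_k\le\cc_t\le3K\ell_{k-1}\}}\dd t\le C\ell_k^{\ep'}.$$
Summing over the scales, we obtain for every coupling
\begin{equation}\label{OC}
\E\int_0^11_{\mathcal K}(X_t)1_{\{0<\cc_t\le3K\ell_k\}}\dd t\le C\sum_{j>k}\ell_j^{\ep'},\qquad k\ge0.
\end{equation}

(c) \emph{Conclusion.} Suppose that $(X,B)$ is a strong realization, generated by a Brownian motion $W$. In case (2), suppose that $W=B$. By the martingale representation theorem, $B=\int S\,\dd W$ with $S$ predictable and $SS^*=I$.

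Following \cite{Ts}, take an independent copy $\hat W$ of $W$ and $\varrho\in(0,1)$. Let $(X',B',S')$ be the same functional of $\varrho W+\sqrt{1-\varrho^2}\,\hat W$ as $(X,B,S)$ is of $W$. This gives a coupling, and the covariation rate of $B$ and $B'$ is $\varrho SS'^*$. Hence $\langle a,e_1\rangle$ has quadratic variation rate at least $2(1-\varrho)$. By the occupation times formula, $\cc_t>0$ for a.e.\ $t$.

As $\varrho\to1$, $X'$ tends to $X$ in probability, by the strong continuity of the Ornstein--Uhlenbeck semigroup on Wiener space. Letting $\varrho\to1$ and then $k\to\infty$ in \eqref{OC}, we find $\E\int_0^11_{\mathcal K}(X_t)\dd t=0$. This is impossible, because $\mathcal K$ has positive volume and the law of $X_t$ is equivalent to the Lebesgue measure for $t>0$.

Finally, weak solutions of \eqref{E2} exist for every frame, by the argument in Lemma \ref{L1}. So the failure of pathwise uniqueness in (1) follows from the Yamada--Watanabe theorem.\qed

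\subsection{Proof of \eqref{LY}}

Write $\xi=(a,A,T)$, where $T$ is absent in case (2), and put $\mu=(\bar X+\bar X')/2$. The Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{BCH}
\dd A=[a,\circ\,\dd\mu],\qquad \dd T=[A,\circ\,\dd\mu]+\tfrac1{12}[a,[a,\circ\,\dd a]].
\end{equation}

\emph{Case (2).} The processes $a$ and $\mu$ have zero covariation, and the vectors $J_la$ are orthogonal and of length $|a|$. Apart from the terms containing $b$, the generator of $\xi$ is therefore
$$(1-\varrho)\Delta_a+\tfrac{1+\varrho}4|a|^2\Delta_A.$$
For $\Psi=(|a|^4+|A|^2)^{-1/4}$ we compute
$$\Delta_a\Psi=-|a|^2\Psi^5\big(6-5|a|^4\Psi^4\big)\le0,\qquad
\Delta_A\Psi=-\tfrac14\Psi^5\big(6-5|A|^2\Psi^4\big)\le-\tfrac14\Psi^5.$$
The terms containing $b$ are bounded by $C|a|\Psi^3\le\frac1{32}|a|^2\Psi^5+C'\Psi$. This proves \eqref{LY}.

\emph{Case (1).} We use a gauge of Hebisch--Sikora type \cite{HS}. Define $\Psi>0$ by
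$$\Psi^2|a|^2+\Psi^4|A|^2+\Psi^6|T|^2=1.$$
Let $\mathscr A$ denote the It\^o drift of a function of $\xi$, without the terms containing $b$. We first work at a point where $\Psi=1$, and put $\mathsf e=|a|^2+|A|^2\le1$. In this computation the constants do not depend on $m$. We use repeatedly that $|[v,v']|\le2|v||v'|$.

Let $\mathsf Q$ be the covariance rate of $a$, and $\mathsf q=\mathrm{tr}\,\mathsf Q$. Then $0\le\mathsf Q\le4I$, the Hilbert--Schmidt norm of $\mathsf Q$ is at most $2\sqrt{\mathsf q}$, and $\mu$ has covariance rate $I-\mathsf Q/4$. The covariation rate of $a$ and $\mu$ has Hilbert--Schmidt norm at most $\sqrt{\mathsf q}$. By \eqref{BCH}, $|\mathscr AA|\le\sqrt{\mathsf q}$ and
$$\mathscr AT=\tfrac12\mathrm t(a)-\tfrac16\sum_{i,j}\mathsf Q_{ij}[[a,e_i],e_j].$$
The first term vanishes in our quotient. Hence $|\mathscr AT|\le\frac43|a|\sqrt{\mathsf q}$.

Regard $A$ as an antisymmetric matrix. In the tensor algebra,
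\begin{gather*}
\sum_i|[a,e_i]|^2=2(m-1)|a|^2,\qquad \sum_i|[A,e_i]|^2=2(m+1)|A|^2,\\
|\mathrm t(v)|^2=6(m-1)|v|^2,\qquad \langle[A,v'],\mathrm t(v)\rangle=6\langle v,Av'\rangle.
\end{gather*}
In the quotient, the second sum therefore equals $\big(2(m+1)-\frac6{m-1}\big)|A|^2$, which is at least $m|A|^2$ for $m\ge3$. It follows that the total quadratic variation rates of $[a,\dd\mu]$ and $[A,\dd\mu]$ are at least $(m-\mathsf q)^+|a|^2$ and $(m-\mathsf q)^+|A|^2$, respectively. The rate of $\frac1{12}[a,[a,\dd a]]$ is at most $\mathsf q/9$. Using $|v+v'|^2\ge\frac12|v|^2-|v'|^2$, we obtain
\begin{align*}
\mathscr A\big(|a|^2+|A|^2+|T|^2\big)&\ge\tfrac89\mathsf q+\tfrac12(m-\mathsf q)^+\mathsf e-2|A|\sqrt{\mathsf q}-\tfrac83|a|\sqrt{\mathsf q}\\
&\ge\tfrac12\mathsf q+\tfrac12(m-\mathsf q)^+\mathsf e-C\mathsf e\ \ge\ \big(\tfrac m2-C\big)\mathsf e.
\end{align*}
On the other hand, the covariance rates of $a$ and $\mu$ have operator norm at most $4$. So each of $|a|^2,|A|^2,|T|^2$ has quadratic variation rate at most $C\mathsf e$.

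Now $\Psi$ is a smooth function of $(|a|^2,|A|^2,|T|^2)$, and this function does not depend on $m$. On $\{\Psi=1\}$ its second derivatives are bounded, and its three first derivatives are all equal to
$$-\frac1{2(|a|^2+2|A|^2+3|T|^2)}\le-\frac16.$$
For $m\ge m_0$, with $m_0$ a large absolute constant, we conclude that
$$\mathscr A\Psi\le-\tfrac16\big(\tfrac m2-C\big)\mathsf e+C\mathsf e\le-\mathsf e.$$
By \eqref{BCH}, the terms containing $b$ contribute at most $C\sqrt{\mathsf e}\,\|b\|_\infty$ to the drift of $\Psi$.

At a general point $\xi\ne0$, put $\mathsf e=\Psi^2|a|^2+\Psi^4|A|^2$. By homogeneity, the drift of $\Psi(\xi_t)$ is at most
$$-\mathsf e\Psi^3+C\sqrt{\mathsf e}\,\Psi^2\le-\tfrac12\mathsf e\Psi^3+C'\Psi\le-\tfrac12|a|^2\Psi^5+C'\Psi.$$
This proves \eqref{LY}.\qed

\begin{thebibliography}{99}
\bibitem{Ba} M. T. Barlow, One dimensional stochastic differential equations with no strong solution, \emph{J. London Math. Soc.} 26 (1982), 335--347.
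\bibitem{BCK} G. Ben Arous, M. Cranston, W. S. Kendall, Coupling constructions for hypoelliptic diffusions: two examples, \emph{Proc. Sympos. Pure Math.} 57 (1995), 193--212.
\bibitem{CR} P.-E. Chaudru de Raynal, Strong existence and uniqueness for stochastic differential equation with H\"older drift and degenerate noise, arXiv:1205.6688.
\bibitem{CH} Z. Chen, Z. Hao, Strong well-posedness of kinetic SDEs with spatially $1/2$-H\"older drifts, arXiv:2612.34720.
\bibitem{CG} L. Corwin, F. P. Greenleaf, \emph{Representations of Nilpotent Lie Groups and Their Applications, Part I}, Cambridge University Press, 1990.
\bibitem{DFST} L. Dubins, J. Feldman, M. Smorodinsky, B. Tsirelson, Decreasing sequences of $\sigma$-fields and a measure change for Brownian motion, \emph{Ann. Probab.} 24 (1996), 882--904.
\bibitem{ELL} K. D. Elworthy, Y. Le Jan, X.-M. Li, \emph{On the Geometry of Diffusion Operators and Stochastic Flows}, Lecture Notes in Math. 1720, Springer, 1999.
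\bibitem{ES} M. \'Emery, W. Schachermayer, A remark on Tsirelson's stochastic differential equation, \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, Springer, 1999, 291--303.
\bibitem{FGP} F. Flandoli, M. Gubinelli, E. Priola, Well-posedness of the transport equation by stochastic perturbation, \emph{Invent. Math.} 180 (2010), 1--53.
\bibitem{HS} W. Hebisch, A. Sikora, A smooth subadditive homogeneous norm on a homogeneous group, \emph{Studia Math.} 96 (1990), 231--236.
\bibitem{HR} E. Hess-Childs, K. Rowan, Sharp pathwise nonuniqueness for additive SDEs, arXiv:2604.23883.
\bibitem{HW} X. Huang, F.-Y. Wang, Degenerate SDEs with singular drift and applications to Heisenberg groups, arXiv:1710.01043.
\bibitem{Ke} W. S. Kendall, Coupling all the L\'evy stochastic areas of multidimensional Brownian motion, \emph{Ann. Probab.} 35 (2007), 935--953.
\bibitem{KR} N. V. Krylov, M. R\"ockner, Strong solutions of stochastic equations with singular time dependent drift, \emph{Probab. Theory Related Fields} 131 (2005), 154--196.
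\bibitem{Na} K. Nam, Hypoelliptic diffusions with singular drifts, arXiv:1806.10172.
\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, On the support of diffusion processes with applications to the strong maximum principle, \emph{Proc. Sixth Berkeley Symp.}, Vol. III, 1972, 333--359.
\bibitem{Ts} B. Tsirelson, Triple points: from non-Brownian filtrations to harmonic measures, \emph{Geom. Funct. Anal.} 7 (1997), 1096--1142.
\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste, T. Coulhon, \emph{Analysis and Geometry on Groups}, Cambridge University Press, 1992.
\bibitem{Ve} A. Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations, \emph{Math. USSR Sb.} 39 (1981), 387--403.
\bibitem{WZ} F.-Y. Wang, X. Zhang, Degenerate SDE with H\"older--Dini drift and non-Lipschitz noise coefficient, \emph{SIAM J. Math. Anal.} 48 (2016), 2189--2226.
\bibitem{Zh} X. Zhang, Stochastic Hamiltonian flows with singular coefficients, \emph{Sci. China Math.} 61 (2018), 1353--1384.
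\bibitem{Zv} A. K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, \emph{Math. USSR Sb.} 22 (1974), 129--149.
\end{thebibliography}

\end{document}
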